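\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\cat}{\mathbf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Axioms for the category of quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Six axioms characterise the monoidal category of complex Hilbert spaces, of arbitrary dimension, and completely positive trace-preserving maps.
  They speak only of composing and discarding processes, and each expresses a physical principle.
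  No dagger, addition, convexity, or probability is assumed: superposition, the complex numbers, and the Born rule are all consequences.
  The key step derives Piron's covering law from the existence of composite systems.
\end{abstract}
\maketitle

Heunen and Kornell showed that Hilbert space can be recognised without analysis, by characterising the category of bounded linear maps in terms of a dagger, a tensor product, and some limits and colimits~\cite{hk}.
Behind their theorem lies the older problem of deriving quantum theory from postulates that have physical meaning.
That problem needs a different category, because a bounded linear map is in general not a physical process, and adjoints and sums are not operations on physical processes.
The processes of quantum theory are the quantum channels.
Their category has no dagger, no zero object, no biproducts, and only one scalar, so the structure on which~\cite{hk} rests is absent.
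Characterising completely positive maps was put forward as a goal in~\cite{hks}.
This article reaches that goal for channels.
The only primitive notions are doing one process after another and doing two processes side by side.
The axioms have a single model up to equivalence, so they leave no choice between real and complex scalars, and they determine every probability that the theory assigns.

\section*{Axioms}

The axioms concern a locally small category $\cat C$, whose objects are read as systems and whose morphisms are read as processes that can be carried out with certainty.
Only the first axiom asks for structure; the other five are properties.
We suppress associators and unitors.

\begin{enumerate}
  \item[(T)]
  The category has a \emph{symmetric monoidal} structure $\otimes$ whose unit $I$ is \emph{terminal}, and some object has more than one state.
  Here a \emph{state} of $H$ is a morphism $I \to H$.
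  The unique morphism ${!} \colon H \to I$ \emph{discards} $H$, and the \emph{marginals} of $d \colon H \to K \otimes E$ are $(\id_K \otimes {!}) \circ d$ and $({!} \otimes \id_E) \circ d$.

  \item[(P)]
  Every morphism has a \emph{universal dilation}.
  A \emph{dilation} of $f \colon H \to K$ with environment $E$ is a morphism $v \colon H \to K \otimes E$ whose first marginal is $f$.
  It is universal when every dilation $H \to K \otimes F$ of $f$ equals $(\id_K \otimes g) \circ v$ for a unique $g \colon E \to F$.

  \item[(R)]
  The \emph{pure} morphisms form a wide subcategory and are \emph{split monomorphisms}.
  A morphism $f$ is pure when it is its own universal dilation, with environment $I$; that is, when each dilation of $f$ equals $f \otimes \sigma$ for a unique state $\sigma$.

  \item[(L)]
  Products of pure states \emph{separate} morphisms: if $f,g \colon H \otimes K \to L$ are distinct, then $f \circ (x \otimes y) \neq g \circ (x \otimes y)$ for some pure states $x$ of $H$ and $y$ of $K$.

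  \item[(K)]
  Every pure morphism that is not invertible has a \emph{complement}.
  Call $p \colon P \to H$ and $q \colon Q \to H$ \emph{distinguishable} when for any two states $\sigma,\tau$ of any object $K$ there is $t \colon H \to K$ with $t \circ p = \sigma \circ {!}$ and $t \circ q = \tau \circ {!}$.
  A complement of $p$ is a pure morphism distinguishable from $p$ through which all other such pure morphisms factor.

  \item[(C)]
  The category of pure morphisms has \emph{directed colimits}.
\end{enumerate}

Physically, (T) is causality: a process whose output is discarded has no effect.
Axiom (P) says that whatever leaks from a process can be collected in a single environment, without redundancy.
Axiom (R) says that there is no information without disturbance, that processes without leaks compose, and that they can be undone.
Axiom (L) is local tomography: a process can be identified by preparing its inputs independently.
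By (K), the inputs that can be told apart with certainty from a proper subspace again form a subspace.
By (C), an increasing family of systems fits into a smallest system.

Write $\cat{Chan}$ for the category whose objects are the nonzero complex Hilbert spaces, and whose morphisms $\HH \to \KK$ are the \emph{channels}: completely positive trace-preserving linear maps from the trace-class operators on $\HH$ to those on $\KK$.
With the usual tensor product it satisfies (T).
Stinespring's Theorem~\cite{stinespring,westerbaan} says that every channel has the form $\rho \mapsto \tr_{\EE}(V \rho V^*)$ for an isometry $V \colon \HH \to \KK \otimes \EE$ that is minimal, in that the vectors $(k^* \otimes 1)Vh$ span a dense subspace of $\EE$.
Moreover, any isometry giving the same channel is $(1 \otimes M)V$ for an isometry $M$.
Applying this to a Stinespring isometry of a dilation produces the channel $g$ of axiom (P), and minimality determines $g$ on a set of rank-one operators with dense span.

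Hence the pure channels are those of the form $\rho \mapsto V \rho V^*$, and correspond to isometries up to a phase.
They have retractions $\rho \mapsto V^* \rho V + \tr((1-VV^*)\rho)\sigma$, for any state $\sigma$, giving (R).
Polarisation gives (L).
Two pure channels are distinguishable exactly when the isometries have orthogonal ranges, giving (K).
For (C), restrict a directed diagram to the indices above a fixed one, pick a pure state there, and represent each of its images by a unit vector.
This fixes the phases of the isometries coherently, and the completed union is a colimit.

Thus $\cat{Chan}$ is a model of the axioms. Theorem~\ref{thm:equivalence} below states that it is the only one.

\section*{Context}

Three lines of research meet here.
The first characterises dagger categories of Hilbert spaces.
After~\cite{hk}, this has been done for contractions~\cite{hks}, for contractions in finite dimension~\cite{dimeglioheunen}, and without a tensor product~\cite{lacktobin}.
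These results all take adjoints and direct sums as given, and their morphisms distinguish global phases and do not include mixed processes.
Huot and Staton obtained finite-dimensional channels from isometries by a universal construction~\cite{huotstaton}, which presupposes the isometries; our last step is in that spirit.

The second line reconstructs quantum theory from purification.
Chiribella, D'Ariano, and Perinotti~\cite{cdp} did so within finite-dimensional probabilistic theories, and Nakahira~\cite{nakahira} has reduced their postulates to two.
That framework supplies real vector spaces and convexity from the start; see also~\cite{ssc}.
Tull~\cite{tull} dispensed with probabilities by assuming a dagger compact category, and arrived at finite matrices over a ring that the axioms do not determine.
Westerbaan and van de Wetering~\cite{ww} allowed infinite dimension and derived the real numbers from directed-complete effect algebras with a sequential product, arriving at an embedding into a category of Jordan or Boolean algebras rather than an equivalence.
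Our axioms (T)--(K) are probability-free relatives of the principles in~\cite{cdp}.
Universal dilations are due to Houghton-Larsen~\cite{houghtonlarsen}, purity is defined as in~\cite{chiribella:programs,tull,houghtonlarsen}, and distinguishability follows Chiribella~\cite{chiribella:programs}.

The third line is quantum logic.
Piron~\cite{piron} and Sol\`er~\cite{soler} recover Hilbert space from a complete atomistic orthomodular lattice under three further hypotheses: irreducibility, the covering law, and the existence of an infinite orthonormal sequence.
The physical meaning of the covering law in particular has long been questioned~\cite{aertsvalckenborgh}; Svetlichny argued for it from assumptions about space-time~\cite{svetlichny}.
It is the lattice counterpart of the postulate of pure conditioning in~\cite{cdp}.
We assume none of the three hypotheses and derive them all.
The idea of obtaining orthonormal sequences from symmetries goes back to~\cite{holland,mayet}, and that of recognising the Hilbert tensor product from lattices to~\cite{matolcsi,aertsdaubechies}.

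\section*{Purity}

From now on $\cat C$ satisfies the six axioms.
Taking $K=I$ in (L) shows that a morphism is determined by its composites with pure states.

\begin{lemma}\label{lem:pure}
  Every object has a pure state, and tensor products of pure morphisms are pure.
  If $g \circ f$ is pure and $g$ is a split monomorphism, then $f$ is pure. In particular, isomorphisms are pure.
\end{lemma}
\begin{proof}
  Axiom (T) provides distinct states $\sigma,\tau$ of some object.
  Since $\id_H$ is pure, $\id_H \otimes \sigma \neq \id_H \otimes \tau$, so $H$ has a pure state by (L).
  Consequently $f \otimes \sigma$ always determines $\sigma$, and uniqueness need not be checked when proving that a morphism is pure.

  Let $p \colon H \to K$ and $p' \colon H' \to K'$ be pure, and let $d$ dilate $p \otimes p'$ with environment $E$.
  For each state $y$ of $H'$, the morphism $d \circ (\id \otimes y)$ dilates $p$, and so equals $p \otimes \rho_y$ for a state $\rho_y$ of $K' \otimes E$.
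  Fix a state $x_0$ of $H$.
  Discarding $K$ from $d \circ (x_0 \otimes \id)$ leaves a dilation of $p'$, which equals $p' \otimes \sigma$ for some $\sigma$.
  Hence $\rho_y = (p' \circ y) \otimes \sigma$ for all $y$, and $d = p \otimes p' \otimes \sigma$ by (L).

  If $d$ dilates $f$ and $g \circ f$ is pure, then $(g \otimes \id) \circ d = (g \circ f) \otimes \sigma$ for some $\sigma$, and a retraction of $g$ gives $d = f \otimes \sigma$.
  For the last claim take $g=f^{-1}$.
\end{proof}

The next lemma is the purification principle.

\begin{lemma}\label{lem:purification}
  Universal dilations are pure.
  If $v$ is a universal dilation of $f$ and $w$ is a pure one, then $w = (\id \otimes m) \circ v$ with $m$ pure, and every dilation of $f$ has the form $(\id \otimes g) \circ w$.
\end{lemma}
\begin{proof}
  Let $E$ be the environment of $v$.
  A dilation of $v$ also dilates $f$, so it is $(\id \otimes g) \circ v$ for some $g \colon E \to E \otimes F$.
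  By uniqueness in (P), the first marginal of $g$ is $\id_E$.
  Hence $g = \id_E \otimes \sigma$ by (R), and the dilation is $v \otimes \sigma$.

  Write $w = (\id \otimes m) \circ v$, and let $d$ dilate $m$.
  Then $(\id \otimes d) \circ v$ dilates $w$, so it equals $w \otimes \sigma = (\id \otimes m \otimes \sigma) \circ v$ for some $\sigma$.
  Uniqueness gives $d = m \otimes \sigma$.
  Thus $m$ is pure, and has a retraction $r$.
  The last claim follows from $v = (\id \otimes r) \circ w$.
\end{proof}

\begin{lemma}\label{lem:support}
  Let $f \colon X \to H$ be a morphism.
  \begin{enumerate}
    \item[(a)] If $p \colon P \to H$ is pure and $d$ dilates $f$, then $f$ factors through $p$ if and only if $d$ factors through $p \otimes \id$.
    \item[(b)] Among the pure morphisms into $H$ through which $f$ factors, there is one that factors through all the others. We call it the \emph{support} of $f$.
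  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Suppose $f = p \circ f'$, and let $w$ be a pure dilation of $f'$.
  Then $(p \otimes \id) \circ w$ is a pure dilation of $f$, so $d = (p \otimes g) \circ w$ for some $g$ by Lemma~\ref{lem:purification}.
  For the converse, discard the environment.

  (b) Let $w \colon X \to H \otimes E$ be a pure dilation of $f$.
  By symmetry we may regard $w$ as a dilation of its second marginal $X \to E$, with the environment written on the left.
  Lemma~\ref{lem:purification} gives $w = (s \otimes \id) \circ v$, where $v$ is a universal dilation of that marginal and $s$ is pure.
  Then $f$ factors through $s$.
  If $f$ also factors through a pure $p$, then $w = (p \otimes \id) \circ w'$ by (a).
  Now $w'$ has the same second marginal as $w$, so $w' = (g \otimes \id) \circ v$ for some $g$, and $s = p \circ g$ by uniqueness.
\end{proof}

\section*{Subspaces}

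A \emph{subspace} of $H$ is a subobject represented by a pure morphism $P \to H$; we name it by its domain.
Each subspace splits an idempotent on $H$, so the subspaces form a set.
Let $\Sub(H)$ be this set, ordered by factorisation, with a least element $0$ adjoined.

Write $P \perp Q$ when $P$ and $Q$ are distinguishable or one of them is $0$.
This relation is symmetric and passes to smaller subspaces.
Moreover $P \perp P$ only if $P=0$, because every object has a state and some object has two.
By Lemma~\ref{lem:pure}, a pure morphism $m \colon H \to K$ identifies $\Sub(H)$ with the set of \emph{all} elements of $\Sub(K)$ below $m$.
This identification reflects $\perp$, and it preserves $\perp$ because $m$ has a retraction.
We use it without further comment.

For $P \in \Sub(H)$ and $X \in \Sub(K)$, Lemma~\ref{lem:pure} gives $P \otimes X \in \Sub(H \otimes K)$, understood to be $0$ if a factor is.
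Discarding a factor shows that
\begin{equation}\label{eq:perp}
  P \otimes X \perp Q \otimes Y \qquad \text{if } P \perp Q \text{ or } X \perp Y.
\end{equation}

\begin{lemma}\label{lem:lattice}
  $\Sub(H)$ is a complete orthomodular lattice with orthogonality relation $\perp$.
  Its atoms are the pure states of $H$, and every element is a join of atoms.
\end{lemma}
\begin{proof}
  Each $P$ has a largest element $P^\perp$ orthogonal to it: take $0^\perp = H$ and $H^\perp=0$, and otherwise use (K).
  Applying (K) to an inclusion $P \to R$ shows:
  \begin{equation}\label{eq:om}
    \text{if } P < R, \text{ then some nonzero } Q \leq R \text{ is orthogonal to } P.
  \end{equation}
  An element below $P^{\perp\perp}$ that is orthogonal to $P$ is orthogonal to itself.
  Hence $P^{\perp\perp}=P$ by~\eqref{eq:om}, and $P \mapsto P^\perp$ is an order-reversing involution.

  If $P \perp Q$, then the largest element below $P^\perp$ that is orthogonal to $Q$ exists, and is the meet $P^\perp \wedge Q^\perp$.
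  So orthogonal elements have a join.
  To treat other pairs, take an object $K$ with more than one state, and a pure state $a$ of $K$.
  As $a$ is not invertible, $a^\perp$ contains a pure state $b$.
  For nonzero $P,Q \in \Sub(H)$, the join $J = (P \otimes a) \vee (Q \otimes b)$ exists by~\eqref{eq:perp}.
  Let $S$ be the support of the marginal $J \to H$.
  For any subspace $R$ of $H$, Lemma~\ref{lem:support} gives
  \[
    S \leq R \iff J \leq R \otimes K \iff P \otimes a,\ Q \otimes b \leq R \otimes K \iff P,Q \leq R.
  \]
  Thus $S = P \vee Q$.
  A directed family of subspaces has a colimit by (C), and the induced pure morphism to $H$ is its join.
  So $\Sub(H)$ is a complete ortholattice.
  If $P \leq R$, then no nonzero element below $R$ is orthogonal to $P \vee (R \wedge P^\perp)$, so~\eqref{eq:om} yields the orthomodular law $R = P \vee (R \wedge P^\perp)$.

  A split monomorphism into a terminal object is invertible, so pure states are atoms.
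  Every subspace contains a pure state, so there are no other atoms, and by~\eqref{eq:om} every element is the join of the atoms below it.
\end{proof}

In an orthomodular lattice, the \emph{Sasaki projection} $\pi_P(X) = (X \vee P^\perp) \wedge P$ is the unique $Y \leq P$ with $Y \vee P^\perp = X \vee P^\perp$; see~\cite{kalmbach}.
The function $\pi_P$ is monotone, fixes everything below $P$, and vanishes exactly on the elements orthogonal to $P$.
The characterisation also gives
\begin{equation}\label{eq:sasaki}
  \pi_Q \pi_P = \pi_Q \ \text{ if } Q \leq P,
  \qquad\qquad
  \pi_P \pi_Q = \pi_{P \wedge Q} \ \text{ if } P^\perp \perp Q^\perp.
\end{equation}
For the second equation, note that $\pi_P\pi_Q(X) \leq \pi_Q(X) \vee P^\perp \leq Q$, and that $\pi_P\pi_Q(X)$ and $X$ have the same join with $P^\perp \vee Q^\perp$.
We think of $\pi_P$ as a filter. It acts on subspaces only, and is not a morphism of $\cat C$.

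\begin{lemma}\label{lem:distributive}
  The function $\otimes \colon \Sub(H) \times \Sub(K) \to \Sub(H \otimes K)$ preserves joins in each variable. Moreover
  \[
    (P \otimes K)^\perp = P^\perp \otimes K
    \qquad\text{and}\qquad
    \pi_{P \otimes K}(X \otimes Y) = \pi_P(X) \otimes Y,
  \]
  and likewise with the factors exchanged.
\end{lemma}
\begin{proof}
  Let $j \colon J \to H \otimes K$ be the join of all products of pure states, and let $r$ be a retraction of $j$.
  Then $j \circ r = \id$ by (L), so $J = H \otimes K$.
  Applying this to the objects $P$ and $Y$ shows that $P \otimes Y$ is the join of the subspaces $P \otimes y$ over the atoms $y \leq Y$.
  Each function $P \mapsto P \otimes y$ preserves joins, because $\id_H \otimes y$ is pure. Hence so does $P \mapsto P \otimes Y$.

  It follows that the orthogonal elements $P \otimes K$ and $P^\perp \otimes K$ have join $H \otimes K$, so by orthomodularity each is the orthocomplement of the other.
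  Finally, $\pi_P(X) \otimes Y \leq P \otimes K$, and
  \[
    (X \otimes Y) \vee (P^\perp \otimes K) = ((X \vee P^\perp) \otimes Y) \vee (P^\perp \otimes K)
  \]
  does not change when $X$ is replaced by $\pi_P(X)$.
\end{proof}

\section*{Interference}

Superpositions exist because, without them, a system could be observed without being disturbed.

\begin{lemma}\label{lem:superposition}
  The join of two orthogonal pure states $a$ and $b$ contains a third pure state.
\end{lemma}
\begin{proof}
  Work in the object $B = a \vee b$.
  Distinguishability gives $d \colon B \to B \otimes B$ with $d \circ a = a \otimes a$ and $d \circ b = b \otimes b$.
  If $B$ had no other pure states, then $d$ would dilate $\id_B$ by (L).
  Then $d = \id_B \otimes \sigma$ by (R), and so $a = \sigma = b$, which is impossible.
\end{proof}

\begin{notation}
  The proof of Lemma~\ref{lem:lattice} produced two orthogonal pure states.
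  Fix such states $a$ and $b$, the object $B = a \vee b$, and a third pure state $c$ of $B$.
  In $\Sub(B)$ we have $a^\perp = b$, so $c$ is orthogonal to neither $a$ nor $b$. That is, $\pi_a(c)=a$ and $\pi_b(c)=b$.
\end{notation}

The next proposition is the source of all linear structure.
Its proof treats $H \otimes B$ as an interferometer with arms $a$ and $b$.
Filters in different arms commute, and placing the same filter in both arms leaves the superposition $c$ intact.

\begin{proposition}\label{prop:covering}
  If $x$ is a pure state of $H$ and $P \in \Sub(H)$, then $\pi_P(x)$ is a pure state or $0$.
\end{proposition}
\begin{proof}
  For $X \in \Sub(H)$, let $\alpha_X$ and $\beta_X$ be the Sasaki projections of $\Sub(H \otimes B)$ onto $(X^\perp \otimes a)^\perp$ and $(X^\perp \otimes b)^\perp$, respectively.
  In particular, $\alpha_0 = \pi_{H \otimes b}$ blocks arm $a$, and $\beta_0 = \pi_{H \otimes a}$ blocks arm $b$.
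  By~\eqref{eq:perp}, \eqref{eq:sasaki}, and Lemma~\ref{lem:distributive},
  \[
    \alpha_X \beta_Y = \beta_Y \alpha_X, \qquad
    \alpha_X \beta_X = \pi_{X \otimes B}, \qquad
    \alpha_0 \alpha_X = \alpha_0, \qquad
    \beta_0 \beta_X = \beta_0.
  \]
  Since $\beta_X$ fixes $Z \otimes a$, it follows that $\alpha_X(Z \otimes a) = \pi_X(Z) \otimes a$. Similarly $\beta_X(Z \otimes b) = \pi_X(Z) \otimes b$.

  Put $S = \pi_P(x)$, and assume $S \neq 0$.
  Then $x$ is not orthogonal to $S$, for otherwise $S \leq x \vee P^\perp \leq S^\perp$.
  Hence $\pi_x(S) = x$.

  Because $\alpha_x$ fixes $x \otimes c$, we have $\beta_x \beta_P (x \otimes c) = \alpha_x \beta_x \beta_P (x \otimes c) \leq x \otimes B$.
  The morphism $x \otimes \id_B$ is pure, so there is $D \in \Sub(B)$ with
  \[
    x \otimes D = \beta_x \beta_P (x \otimes c).
  \]
  Applying $\beta_0$ and $\alpha_0$ to this equation gives
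  \[
    x \otimes \pi_a(D) = \beta_0(x \otimes c) = x \otimes a,
    \qquad
    x \otimes \pi_b(D) = \beta_x \beta_P(x \otimes b) = \pi_x(S) \otimes b = x \otimes b.
  \]
  Thus $\pi_a(D)=a$ and $\pi_b(D)=b$.
  Next, $S \otimes D = \alpha_P\beta_P(x \otimes D)$, and so
  \begin{align*}
    \alpha_P \alpha_x (S \otimes D)
    & = \alpha_P \alpha_x \alpha_P \, \beta_P \beta_x \beta_P (x \otimes c) \\
    & = \pi_{P \otimes B} \, \pi_{x \otimes B} \, \pi_{P \otimes B} (x \otimes c)
    = S \otimes c.
  \end{align*}

  Now let $R \leq S$.
  By monotonicity $\alpha_P \alpha_x (R \otimes D) \leq H \otimes c$.
  The morphism $\id_H \otimes c$ is pure, so there is $Y \in \Sub(H)$ with
  \[
    Y \otimes c = \alpha_P \alpha_x (R \otimes D).
  \]
  Block each arm in turn. Applying $\alpha_0$ and $\beta_0$ gives
  \[
    Y \otimes b = \alpha_0(R \otimes D) = R \otimes b,
    \qquad
    Y \otimes a = \alpha_P \alpha_x (R \otimes a) = \pi_P \pi_x(R) \otimes a.
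  \]
  Therefore $R = Y = \pi_P \pi_x(R)$.
  But $\pi_x(R)$ is $0$ or $x$, so $R$ is $0$ or $S$.
  Hence $S$ is an atom.
\end{proof}

\begin{corollary}\label{cor:covering}
  $\Sub(H)$ satisfies the covering law: if an atom $x$ is not below $P$, then nothing lies strictly between $P$ and $P \vee x$.
  The join of two distinct atoms is the join of two orthogonal atoms, and contains at least three atoms.
\end{corollary}
\begin{proof}
  By orthomodularity, $\pi_{P^\perp}$ maps the interval from $P$ to $P \vee x$ isomorphically onto the interval from $0$ to $\pi_{P^\perp}(x)$.
  For distinct atoms, $x \vee y = x \vee \pi_{x^\perp}(y)$.
  Now apply Proposition~\ref{prop:covering} and Lemma~\ref{lem:superposition}.
\end{proof}

\section*{Scalars}

An \emph{orthomodular space} is a left vector space over an involutive division ring, with a nondegenerate Hermitian form $\langle -,- \rangle$ that is linear in its first variable, in which $\mathcal V + \mathcal V^\perp$ is the whole space for every closed subspace $\mathcal V = \mathcal V^{\perp\perp}$.
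We use four classical theorems.
\begin{itemize}
  \item \emph{Piron's Theorem}~\cite{piron,maedamaeda}.
  Suppose that a complete atomistic orthomodular lattice has height at least four and satisfies the covering law, and that the join of any two distinct atoms contains a third. Then it is isomorphic to the ortholattice of closed subspaces of an orthomodular space.

  \item \emph{Sol\`er's Theorem}~\cite{soler}, in the form given after~\cite[Theorem~1.3]{holland}.
  Suppose that an orthomodular space has an infinite orthogonal sequence of nonzero vectors $v_n$ with $\langle v_n,v_n \rangle$ independent of $n$. Then, after rescaling the form, it is a Hilbert space over $\RR$, $\CC$, or $\mathbb H$.

  \item \emph{The fundamental theorem of projective geometry}~\cite{baer}.
  An isomorphism between the subspace lattices of two vector spaces of finite dimension at least three is induced by a semilinear bijection.

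  \item \emph{Uhlhorn's Theorem}~\cite{uhlhorn,molnar}.
  An isomorphism between the ortholattices of closed subspaces of two real, or two complex, Hilbert spaces of dimension at least three is induced by a surjective linear or conjugate-linear isometry.
\end{itemize}
We also use the elementary fact that two injective semilinear maps that agree on all lines of a space of dimension at least two differ by a constant factor.

The sequence required by Sol\`er's Theorem will come from an infinite tensor power of $B$.
Let $A$ be a nonempty set, and choose a linear order on it.
The tensor powers of $B$ indexed by the finite subsets of $A$ form a directed diagram of pure morphisms, which insert the state $a$ in the new places.
Let $B^A$ be its colimit from axiom (C).
For $i \in A$, let $e_i$ be the pure state of $B^A$ that has $b$ in place $i$ and $a$ elsewhere.
These states are mutually orthogonal by~\eqref{eq:perp}.
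Write $\Omega$ for $B^A$ with $A = \{1,2,\ldots\}$, and call an object \emph{large} when it receives a pure morphism from $\Omega$.
For example, $H \otimes \Omega$ is always large.

\begin{proposition}\label{prop:soler}
  There is $\FF \in \{\RR,\CC,\mathbb H\}$ such that, for every large object $H$, the ortholattice $\Sub(H)$ is isomorphic to that of the closed subspaces of a Hilbert space over $\FF$.
\end{proposition}
\begin{proof}
  Regard $\Omega$ as a subspace of $H$.
  By Lemma~\ref{lem:lattice}, Corollary~\ref{cor:covering}, and Piron's Theorem, we may identify $\Sub(H)$ with the closed subspaces of an orthomodular space.
  Let the vector $v$ span $e_1$, and fix $n \geq 2$.
  We will find a vector of the same length spanning $e_n$.

  The tensor power $B^{\otimes (n+1)}$ on the first $n+1$ places is the join of $2^{n+1}$ orthogonal atoms by Lemma~\ref{lem:distributive}, so it is a subspace of that dimension.
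  The symmetry that exchanges places $1$ and $n$ acts on its subspace lattice and preserves orthogonality.
  Let $U$ be a semilinear bijection inducing this action.
  The symmetry fixes every line in the plane $a^{\otimes n} \otimes B$.
  After multiplying by a constant, $U$ is therefore the identity on this plane, and hence linear.

  Let $z$ span $a^{\otimes(n+1)}$, so that $Uz=z$, and put $\lambda = \langle v,v \rangle \langle z,z \rangle^{-1}$.
  Since $z \perp v$, we have $\lambda z - v \perp z + v$.
  Applying $U$ gives $z \perp Uv$ and $\lambda z - Uv \perp z + Uv$, whence
  \[
    \langle Uv,Uv \rangle = \lambda \langle z,z \rangle = \langle v,v \rangle.
  \]
  As $Uv$ spans $e_n$, Sol\`er's Theorem applies.
  The division ring does not depend on $H$, because the lattice $\Sub(B \otimes B)$ determines it up to isomorphism.
\end{proof}

For each large object, choose such a Hilbert space for the time being.
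The next argument is the classical one by which a doubly ruled quadric forces commutativity.

\begin{lemma}\label{lem:commutative}
  The division ring $\FF$ is $\RR$ or $\CC$.
  Moreover, suppose that $H \otimes K$ is large, and that $x_0 \neq x_1$ and $y_0 \neq y_1$ are pure states of $H$ and $K$.
  Then a single linear map takes the line $x_0 \otimes y$ onto the line $x_1 \otimes y$ for all pure states $y \leq y_0 \vee y_1$.
\end{lemma}
\begin{proof}
  The situation of the second claim does occur, for example when $H=K=\Omega$.
  Choose vectors $v_{ij}$ spanning $x_i \otimes y_j$.
  They span $(x_0 \vee x_1) \otimes (y_0 \vee y_1)$, which contains four orthogonal lines, so they are independent.
  For pure states $x \leq x_0 \vee x_1$ and $y \leq y_0 \vee y_1$ with $x \neq x_1$ and $y \neq y_1$, write
  \begin{align*}
    x \otimes y_0 &= \FF(v_{00} + \lambda v_{10}), &
    x \otimes y_1 &= \FF(v_{01} + \lambda' v_{11}), \\
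    x_0 \otimes y &= \FF(v_{00} + \mu v_{01}), &
    x_1 \otimes y &= \FF(v_{10} + \mu' v_{11}).
  \end{align*}
  The functions $x \mapsto \lambda$ and $y \mapsto \mu$ are bijections onto $\FF$, so $\lambda'$ is a function of $\lambda$, and $\mu'$ of $\mu$.
  As $\lambda'=0$ only when $\lambda=0$, we may rescale $v_{11}$ so that $\lambda=1$ gives $\lambda'=1$.

  The line $x \otimes y$ lies in both $(x \otimes y_0) \vee (x \otimes y_1)$ and $(x_0 \otimes y) \vee (x_1 \otimes y)$.
  So there are scalars, not all zero, with
  \[
    s(v_{00} + \lambda v_{10}) + t(v_{01} + \lambda' v_{11})
    = s'(v_{00} + \mu v_{01}) + t'(v_{10} + \mu' v_{11}).
  \]
  Comparing coefficients gives $s'=s$, $t = s\mu$, and $t' = s\lambda$. Hence $s \neq 0$ and $\mu\lambda' = \lambda\mu'$.
  Taking $\lambda=1$ shows $\mu'=\mu$, and then taking $\mu=1$ shows $\lambda'=\lambda$.
  Thus $\mu\lambda=\lambda\mu$ for all $\lambda,\mu \in \FF$.
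  The required linear map is $v_{0j} \mapsto v_{1j}$.
\end{proof}

We can now treat all objects, and remove the ambiguity between linear and conjugate-linear maps for all of them at once.

\begin{proposition}\label{prop:linear}
  One can assign to every object $H$ a nonzero Hilbert space $\HH$ over $\FF$, and an isomorphism from $\Sub(H)$ to the ortholattice of closed subspaces of $\HH$, such that each pure morphism $H \to K$ acts on subspaces as a linear isometry $\HH \to \KK$ does.
\end{proposition}
\begin{proof}
  By Uhlhorn's Theorem, a pure morphism between large objects acts as a linear or as a conjugate-linear isometry.
  If $\FF=\CC$, these two types exclude each other, even on a plane.
  Lemma~\ref{lem:commutative} therefore shows that the type of $x \otimes \id_\Omega \colon \Omega \to H \otimes \Omega$ is the same for all pure states $x$ of $H$.
  Keep the Hilbert space of $\Omega$ fixed.
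  For each $H$, let $\widetilde{\HH}$ be the Hilbert space of $H \otimes \Omega$ or its conjugate, whichever makes these morphisms linear.

  If $m \colon H \to K$ is pure, then $(m \otimes \id_\Omega) \circ (x \otimes \id_\Omega) = (m \circ x) \otimes \id_\Omega$, so $m \otimes \id_\Omega$ acts as a linear isometry $\widetilde{\HH} \to \widetilde{\KK}$.
  Fix a pure state $\omega$ of $\Omega$, and let $\HH \subseteq \widetilde{\HH}$ be the closed subspace $H \otimes \omega$.
  Then $P \mapsto P \otimes \omega$ identifies $\Sub(H)$ with the closed subspaces of $\HH$, and the isometry of $m \otimes \id_\Omega$ restricts as required.
\end{proof}

\begin{notation}
  From now on $\HH,\KK,\EE,\ldots$ are the Hilbert spaces that Proposition~\ref{prop:linear} assigns to $H,K,E,\ldots$, and isometries are linear.
  For a nonzero $h \in \HH$, write $[h]$ for the corresponding pure state.
  We say that the isometry of Proposition~\ref{prop:linear} \emph{represents} the pure morphism, and denote it by the corresponding capital letter.
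\end{notation}

A representing isometry is unique up to a \emph{phase}, that is, a scalar of modulus one.
Composites of representatives represent composites.
By (L), two pure morphisms with a common representative are equal.

\section*{Tensor products}

We next identify the Hilbert space of a composite system.

\begin{lemma}\label{lem:tensor}
  If $L = H \otimes K$, there is a unitary $\HH \otimes \KK \to \mathcal L$ that sends each nonzero $h \otimes k$ to a vector spanning $[h] \otimes [k]$.
\end{lemma}
\begin{proof}
  Fix a unit vector $k_0 \in \KK$, and let $N \colon \HH \to \mathcal L$ represent $\id_H \otimes [k_0]$.
  For nonzero $h \in \HH$, let $T_h \colon \KK \to \mathcal L$ be the unique scalar multiple of a representative of $[h] \otimes \id_K$ that satisfies $T_h k_0 = Nh$. Put $T_0=0$.
  Then $T_{\lambda h} = \lambda T_h$ and $\|T_h k\| = \|h\| \, \|k\|$.

  To see that $T_h$ is additive in $h$, it suffices to consider independent $h$ and $h'$.
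  The ranges of $T_h$ and $T_{h'}$ intersect trivially, because a pure state in both would have first marginal both $[h]$ and $[h']$.
  For $k \neq 0$ we have $[h+h'] \otimes [k] \leq ([h] \otimes [k]) \vee ([h'] \otimes [k])$, so
  \[
    T_{h+h'} k = s(k) \, T_h k + t(k) \, T_{h'} k
  \]
  for scalars $s(k)$ and $t(k)$.
  The sum of the two ranges is direct, so $k \mapsto s(k)k$ and $k \mapsto t(k)k$ are linear, and hence $s$ and $t$ are constant.
  Evaluating at $k_0$ shows $s=t=1$.

  Thus $(h,k) \mapsto T_h k$ is bounded and bilinear.
  Choose orthonormal bases $(h_i)$ of $\HH$ and $(k_j)$ of $\KK$.
  The vectors $T_{h_i} k_j$ are orthonormal by~\eqref{eq:perp}, and have dense span by Lemma~\ref{lem:distributive}.
  By continuity, the unitary $h_i \otimes k_j \mapsto T_{h_i} k_j$ sends every $h \otimes k$ to $T_h k$.
\end{proof}

We use these unitaries to identify the Hilbert space of $H \otimes K$ with $\HH \otimes \KK$.
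The Hilbert space of $I$ is one-dimensional.
If two isometries out of $\HH \otimes \KK$ agree on the lines through elementary tensors, then they differ by a phase, because their ratio is constant on each $h \otimes \KK$ and on each $\HH \otimes k$.
The same holds for three factors.
It follows that $M \otimes N$ represents $m \otimes n$, and that the associators, unitors, and symmetries of $\cat C$ are represented by those of Hilbert spaces.

\section*{Isometries}

None of the axioms directly supplies automorphisms, other than those of the monoidal structure.
It turns out that the symmetry of $B \otimes B$ is enough to produce them all.

\begin{proposition}\label{prop:full}
  For all objects $H$ and $K$, every isometry $W \colon \HH \to \KK$ represents a unique pure morphism $H \to K$.
\end{proposition}
\begin{proof}
  First consider the reflection $R \colon \HH \to \HH$ that is $1$ on a closed subspace $P$ and $-1$ on $P^\perp$.
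  We may assume that both are nonzero.
  The Hilbert space $\mathcal B$ of $B$ is two-dimensional, so $B \otimes B$ has pure states $s_+$ and $s_-$ spanned by a symmetric and an antisymmetric vector.
  Since $P \perp P^\perp$, there is $t \colon H \to B \otimes B$ that restricts to $s_+ \circ {!}$ on $P$ and to $s_- \circ {!}$ on $P^\perp$.
  Let $v \colon H \to B \otimes B \otimes E$ be a pure dilation of $t$.
  By Lemma~\ref{lem:support}(a), it maps $P$ into $s_+ \otimes E$ and $P^\perp$ into $s_- \otimes E$.

  Let $u$ be the automorphism of $B \otimes B \otimes E$ that exchanges the two copies of $B$, represented by the unitary $U$ that exchanges the two copies of $\mathcal B$.
  Then $UV = VR$.
  In particular $UV$ and $V$ have the same range, so $u \circ v$ and $v$ are the same subspace, and $u \circ v = v \circ r$ for a pure $r$.
  As $V$ is injective, $R$ represents $r$.

  Now let $W$ be arbitrary.
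  Choose pure states $x$ of $H$ and $y$ of $K$.
  The pure morphisms $m = \id_H \otimes y \otimes a$ and $n = x \otimes \id_K \otimes b$ into $H \otimes K \otimes B$ are orthogonal.
  Hence $Mh + NWh \perp Mh' - NWh'$ for all $h,h' \in \HH$.
  Let $R$ be the reflection that is $-1$ on the range of $M - NW$ and $1$ on its orthocomplement, so that $RM = NW$.
  By the first part, $R$ represents a pure morphism $r$.
  Then $r \circ m$ lies below $n$, so $r \circ m = n \circ w$ for a pure $w$, and $W$ represents $w$.
  Uniqueness was noted after Proposition~\ref{prop:linear}.
\end{proof}

The real case is now excluded by a well-known pair of real channels that agree on all states; see for example~\cite{chiribella:tomography}.

\begin{proposition}\label{prop:complex}
  The field $\FF$ is $\CC$.
\end{proposition}
\begin{proof}
  Suppose $\FF=\RR$, and identify $\mathcal B$ with $\RR^2$, with standard basis $\xi_0,\xi_1$. Put
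  \[
    J = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad
    X = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \qquad
    Z = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}.
  \]
  Proposition~\ref{prop:full} provides pure morphisms $v,w \colon B \to B \otimes B$ represented by
  \[
    Vh = \tfrac{1}{\sqrt 2}(h \otimes \xi_0 + Jh \otimes \xi_1),
    \qquad
    Wh = \tfrac{1}{\sqrt 2}(Xh \otimes \xi_0 + Zh \otimes \xi_1).
  \]
  For a unit vector $h$, both $(h,Jh)$ and $(Xh,Zh)$ are orthonormal bases.
  Hence $Wh = (1 \otimes O)Vh$ for an orthogonal matrix $O$ depending on $h$.
  As $O$ represents a morphism, $v \circ [h]$ and $w \circ [h]$ have the same first marginal.
  By (L), so do $v$ and $w$.

  Let $u$ be a universal dilation of this marginal.
  By Lemma~\ref{lem:purification}, $V = (1 \otimes M)U$ and $W = (1 \otimes N)U$ for isometries $M$ and $N$.
  Since $M^*$ and $N^*$ are surjective,
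  \[
    \{ (1 \otimes \xi^*) V \mid \xi \in \mathcal B \} = \{ (1 \otimes \xi^*) W \mid \xi \in \mathcal B \}.
  \]
  But the left-hand side contains the identity, and the right-hand side consists of matrices of trace zero.
\end{proof}

\section*{Equivalence}

It remains to pass from pure morphisms to all morphisms.

\begin{theorem}\label{thm:equivalence}
  A locally small symmetric monoidal category satisfies \textup{(T)}, \textup{(P)}, \textup{(R)}, \textup{(L)}, \textup{(K)}, and \textup{(C)} if and only if it is equivalent to $\cat{Chan}$ as a symmetric monoidal category.
\end{theorem}
\begin{proof}
  The axioms hold in $\cat{Chan}$ and are invariant under symmetric monoidal equivalence.
  For the converse, define $\Phi \colon \cat C \to \cat{Chan}$ on objects by $\Phi(H) = \HH$.
  Given $f \colon H \to K$, choose a pure dilation $v \colon H \to K \otimes E$, and put
  \[
    \Phi(f)(\rho) = \tr_{\EE}(V \rho V^*).
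  \]
  This does not depend on the phase of $V$.
  Nor does it depend on $v$: by Lemma~\ref{lem:purification}, $V = (1 \otimes M)U$ where $U$ represents a universal dilation, and the isometry $M$ does not affect the partial trace.

  Clearly $\Phi$ preserves identities.
  If $w$ is a pure dilation of $g \colon K \to L$, then $(w \otimes \id_E) \circ v$ is a pure dilation of $g \circ f$, represented by $(W \otimes 1)V$.
  Hence $\Phi(g \circ f) = \Phi(g) \circ \Phi(f)$.
  If $v'$ is a pure dilation of $f'$, then $v \otimes v'$ followed by a symmetry is a pure dilation of $f \otimes f'$.
  Hence $\Phi(f \otimes f') = \Phi(f) \otimes \Phi(f')$ under the identifications of Lemma~\ref{lem:tensor}.
  We saw after that lemma that these identifications respect associators, unitors, and symmetries.
  Thus $\Phi$ is a strong symmetric monoidal functor.

  For any nonempty set $A$, the Hilbert space of the subspace $\bigvee_{i \in A} e_i$ of $B^A$ has an orthonormal basis indexed by $A$.
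  So $\Phi$ is essentially surjective.

  Finally, let $\varphi \colon \HH \to \KK$ be a channel, with minimal Stinespring isometry $U \colon \HH \to \KK \otimes \EE$.
  By the previous paragraph we may take $\EE$ to be the Hilbert space of an object $E$.
  By Proposition~\ref{prop:full}, $U$ represents a pure morphism $u \colon H \to K \otimes E$, whose first marginal $f$ satisfies $\Phi(f)=\varphi$.
  Suppose that also $\Phi(g)=\varphi$, and let $w$ be a pure dilation of $g$.
  Stinespring's Theorem gives an isometry $M$ with $W = (1 \otimes M)U$.
  By Proposition~\ref{prop:full} again, $M$ represents a pure morphism $m$, and $w = (\id \otimes m) \circ u$.
  Discarding the environment gives $g=f$.
  So $\Phi$ is full and faithful.
\end{proof}

Neither (L) nor (C) can be omitted.
The verification given for $\cat{Chan}$ shows that the maps $\rho \mapsto \tr_{\EE}(V \rho V^*)$ on the trace-class operators of real Hilbert spaces satisfy every axiom but (L), and that channels between finite-dimensional complex Hilbert spaces satisfy every axiom but (C).
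We have not determined whether the remaining axioms are independent.

\section*{Probabilities}

The axioms do not mention probabilities, so one might fear that they depend on the choices made in constructing $\Phi$. They do not.
Write $\overline\Phi$ for $\Phi$ followed by the automorphism of $\cat{Chan}$ that replaces Hilbert spaces and Stinespring isometries by their complex conjugates.

\begin{theorem}\label{thm:unique}
  Every symmetric monoidal equivalence $\Psi \colon \cat C \to \cat{Chan}$ is monoidally naturally isomorphic to $\Phi$ or to $\overline\Phi$.
\end{theorem}
\begin{proof}
  Both $\Phi$ and $\Psi$ preserve and reflect purity and distinguishability.
  So they give ortholattice isomorphisms $\theta_H$ from the closed subspaces of $\Phi(H)$ to those of $\Psi(H)$, which commute with pure morphisms and with products of pure states.
  For large $H$, Uhlhorn's Theorem shows that $\theta_H$ is induced by a unitary or an antiunitary.
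  The pure morphisms $H \to H \otimes K \leftarrow K$ show that the same case occurs for all large objects.
  Replacing $\Phi$ by $\overline\Phi$ if necessary, we may assume that it is the unitary case.
  Restricting along a pure morphism $H \to H \otimes \Omega$ then shows that $\theta_H$ is induced by a unitary channel $\eta_H \colon \Phi(H) \to \Psi(H)$ for every object $H$.

  Because $\cat{Chan}$ satisfies (L), the channels $\eta_H$ are compatible with tensor products and natural with respect to pure morphisms.
  They also commute with discarding, as the unit is terminal.
  Every morphism is a marginal of a pure one, so $\eta$ is natural.
\end{proof}

For a state $\sigma$ of $H$ and a subspace $P$ of $H$, let $\rho_\sigma$ be the density operator and $\Pi_P$ the projection that an equivalence assigns to them.
The number $\tr(\rho_\sigma \Pi_P)$ is invariant under unitaries and under complex conjugation.
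By Theorem~\ref{thm:unique}, the probabilities of the Born rule are therefore determined by the monoidal category $\cat C$ alone.

Other familiar parts of quantum theory can be read off in the same way.
The pure morphisms of $\cat C$ are the isometries up to a phase, the isomorphisms are the unitaries up to a phase, and the finite-dimensional systems are the objects all of whose pure endomorphisms are invertible.

\end{document}
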